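\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,cite}
\newcommand{\D}{\partial}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cL}{\mathcal L}
\begin{document}

\title{\Large\bf One loop effective action for reggeized gluons\\ to all orders in two commuting reggeon fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lipatov's effective action couples gluodynamics to two reggeon fields, $A_+$ and $A_-$. Its one loop correction has so far been evaluated with at least one of them weak. We calculate it to all orders in both fields when they lie in a Cartan subalgebra. The answer is an explicit determinant built from a group commutator of two Wilson lines. It gives the vertices for arbitrary numbers of these reggeons in closed form. On a closed rapidity interval of length $\eta$ it is finite in four dimensions, and its imaginary part grows as $\eta\ln\eta$ with a coefficient which we find exactly. As checks we recover the gluon trajectory, the leading order JIMWLK evolution and the two-gluon kernel of the NLO JIMWLK Hamiltonian.
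\end{abstract}

\section{Introduction}

The effective action of Lipatov \cite{Lipatov} describes the gluons of a cluster, that is, of a finite interval of rapidity. The reggeon fields $A_\pm$ connect the cluster to the rest of a high energy process. Integration over the gluons turns this action into a Regge field theory (RFT) in the sense of \cite{Gribov}. Bondarenko, Lipatov, Pozdnyakov and Prygarin \cite{BLPP} performed the integration at one loop. Their result is a sum of logarithms of operators, built on a perturbative classical solution \cite{BLP}. They evaluated its $A_+A_-$ term, the gluon trajectory, and noted that their accuracy limits the number of $A_-$ fields in a vertex.

Much more is now known when one of the fields is weak. The trajectory was obtained from the effective action at two loops \cite{Chachamis} and from amplitudes at three loops \cite{Three}. The Balitsky--JIMWLK equation \cite{JIMWLK}, which is exact in $A_+$, was derived from the effective action in \cite{Hent18}. It is known at NLO \cite{BC,KLM}, and at three loops in planar $\mathcal N=4$ theory and partly in planar QCD \cite{NNLO}. In the counting of that approach a one loop term with $m$ fields $A_-$ is of order $\alpha_s^m$. No fixed order of the evolution therefore contains the whole one loop action.

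For two strong fields there are a tree level expansion in commutators \cite{Balitsky} and a self-dual Hamiltonian \cite{Hatta}. Retarded propagation through two shock waves was solved for fermions in QED \cite{QED}, and for gluons up to the forward light cone \cite{EG}. The effective action, however, requires Feynman boundary conditions. With these the quantum field scatters back and forth between the shocks any number of times, as stressed in \cite{BGMP}.

Here we sum these scatterings for gluons, with the induced vertices included, when $A_+$ and $A_-$ are Cartan valued. Their strength and transverse shape are arbitrary. To our knowledge this is the first evaluation of the one loop action to all orders in both fields. The main results are the action (\ref{main}), its vertices (\ref{allv}) and its large $\eta$ behaviour (\ref{etaln}). We take the matching method from \cite{KMW,EG} and the reduction to a scattering operator from \cite{Tree}. The boost eigenmodes and the polarization reflection used below also appear in \cite{EG}.

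Section 2 gives the action and its classical solution, and Section 3 solves the equations for the fluctuations. In Section 4 we integrate over the fluctuations, and in Section 5 we obtain the RFT vertices. Section 6 contains the comparison with known kernels and Section 7 is the conclusion. The longer calculations are in Appendices A, B and C.

\section{Effective action and classical solution for commuting reggeon fields}

We use $ds^2=2dx^+dx^--dx_\perp^2$, $D_\mu=\D_\mu-igv_\mu$ and $\nabla^2=\D_i\D_i$. The reggeon fields $A_+(x^+,x)$ and $A_-(x^-,x)$ take values in a fixed Cartan subalgebra of $SU(N)$. The action is
\begin{equation}\label{action}
S_{eff}=-\frac14\int d^4x\,F^a_{\mu\nu}F^{a\,\mu\nu}
+\Big[\int dx^-d^2x\,\Big(\mathcal A_+[v]-\int dx^+A_+\Big)^a\nabla^2A_-^a+(+\leftrightarrow-)\Big].
\end{equation}
Here $\mathcal A_\pm$ is a functional of the Wilson line $O_\pm=P\exp(ig\int dx^\pm v_\pm)$. Its choice amounts to a prescription for the poles $1/\D_\pm$ of the induced vertices, see \cite{Hent11}. We take the logarithm of the diagonal factor in the Gauss decomposition of $O_\pm$. Equivalently,
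\begin{equation}\label{lowest}
e^{ig\lambda\cdot\mathcal A_\pm}=\langle\lambda|O_\pm|\lambda\rangle
\end{equation}
for every lowest weight vector $|\lambda\rangle$. The induced current which follows from (\ref{action}) is covariantly conserved, and it equals $-\nabla^2A_\mp$ when $v$ is Cartan valued. These two properties fix the induced vertices recursively at nonzero light-cone momenta, so the vertices are those of \cite{Lipatov}. Other prescriptions are discussed in Section 4.3.

All commutators of the reggeon fields vanish. Hence
\begin{equation}\label{cl}
v_\pm^{cl}=A_\pm,\qquad v_i^{cl}=0
\end{equation}
is an exact solution of the equations of motion.

The reggeon fields come from distant rapidities, so inside the cluster they are shock waves \cite{Hent18}. For each positive root $r$ we write
\begin{equation}
g\,r\cdot A_+=\delta(x^+)\,\alpha(x),\qquad g\,r\cdot A_-=\delta(x^-)\,\beta(x),\qquad U=e^{i\alpha},\quad V=e^{i\beta},
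\end{equation}
and omit the index $r$. The delta functions are limits of profiles of finite width. We take $\alpha$ and $\beta$ real, smooth and of compact support. Since $\sum_{r>0}r^ar^b=N\delta^{ab}/2$, the classical action is
\begin{equation}\label{G0}
\Gamma_0=\int d^4x\,\D_iA^a_+\D_iA^a_-=\frac{2}{g^2N}\sum_{r>0}\int d^2x\,\D_i\alpha\,\D_i\beta .
\end{equation}
Transverse integrals are dimensionally regularized where necessary. Sections 3 and 4 hold in any number of transverse dimensions.

\section{Fluctuations around the classical solution}

\subsection{The quadratic Lagrangian}

At quadratic order the Cartan fluctuations are free and different roots do not mix. Each positive root gives a complex field $w_\mu$ of unit charge in the abelian background $g\,r\cdot v^{cl}$. Let $D_\mu$, $F_{\mu\nu}$ and $J_\nu=\D^\mu F_{\mu\nu}$ now refer to this background, and put $f_{\mu\nu}=D_\mu w_\nu-D_\nu w_\mu$. Then
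\begin{equation}\label{quad}
L_2=\bar w^\nu\big(D^\mu f_{\mu\nu}+iF_{\mu\nu}w^\mu-j_\nu\big),\qquad
j_\pm=-iJ_\pm D_\mp^{-1}w_\mp,\quad j_i=0 .
\end{equation}
The current $j$ is the second order term of (\ref{lowest}). Lowering operators annihilate $|\lambda\rangle$, so along the Wilson line $w$ acts before $\bar w$. Thus $D_\pm^{-1}$ is retarded. We need the retarded solution of the equations of motion of (\ref{quad}).

\subsection{Passage through one shock}

The shocks divide space-time into four wedges, and in each of them $w$ is a free Maxwell field. Introduce
\begin{equation}
W_i=\D_i\nabla^{-2},\qquad I_{ij}=\delta_{ij}-2\D_iW_j,\qquad
\psi_i=\nabla^{-2}\big(\D_jf_{ji}-\D_if_{+-}\big).
\end{equation}
The operator $I$ reverses the divergence of a transverse vector and preserves its curl. In momentum space it is the reflection $I(p)=\delta_{ij}-2p_ip_j/p^2$. In each wedge $\psi$ is gauge invariant and obeys the wave equation. The Maxwell and Bianchi equations give
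\begin{equation}\label{fpsi}
f_{-i}=\D_-\psi_i,\qquad f_{+i}=\D_+(I\psi)_i .
\end{equation}
So $\psi$ is the potential in the gauge $w_-=0$, and $I\psi$ is the potential in the gauge $w_+=0$.

Take an incoming wave packet of negative frequency,
\begin{equation}
\psi=\int dy\int\frac{d^2p}{(2\pi)^2}\,a(y,p)\,e^{-ip_-x^--ip_+x^++ip\cdot x},\qquad p_-=-e^{y},\quad p_+=\frac{p^2}{2p_-}.
\end{equation}
At $x^-<0$ only the first shock is present, and the equations of motion are solved by
\begin{equation}\label{lc}
w_-=0,\qquad \D_-w_+=\D_iw_i,\qquad (2D_+\D_--\nabla^2)w_i=0,\qquad j=0 .
\end{equation}
Hence $\psi$ is multiplied by $U$ at $x^+=0$. In the wedge $x^+>0>x^-$ its amplitude is $\cU a$, where $\cU$ acts as $U$ at fixed $p_-$. In the same way the amplitude in the wedge $x^->0>x^+$ is $\cV a$, where $\cV$ acts as $IVI$ at fixed $p_+$.

Both operators commute with boosts. On the modes $a=e^{i\nu y}a_\nu(p)$ they become
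\begin{equation}\label{Vnu}
\cU\to U,\qquad \cV\to V_\nu=R_\nu^{-1}VR_\nu,\qquad R_\nu=|p|^{2i\nu}I(p),
\end{equation}
because $|p_-|^{i\nu}=|p_+|^{-i\nu}(p^2/2)^{i\nu}$. Although $U$ and $V$ commute, $U$ and $V_\nu$ do not.

\subsection{Passage through both shocks}

Let $\psi_0=\int dy\,a(y)$ be the incoming field at the collision point. Appendix A gives the data on the forward light cone. The derivative $\D_-\psi$ is multiplied by $U$ across $x^+=0$, and $\D_+\psi$ is multiplied by $V_0=IVI$ across $x^-=0$. The value of $\psi$ at the tip of the cone is $\Phi\psi_0$, with
\begin{equation}\label{C}
\Phi=\tfrac12\{U,V_0\}+C,\qquad C=\tfrac12\big(C_1+C_1^T\big),\qquad
(C_1)_{ij}=-2I_{ik}\,[W_k,V]\,\nabla^2\,[W_j,U].
\end{equation}
The transposition acts on the indices and on the arguments of the kernel.

The function $\theta(x^+)\theta(x^-)\psi$ is the retarded solution of the wave equation with the source
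\[
2\delta(x^+)\theta(x^-)\D_-\psi+2\theta(x^+)\delta(x^-)\D_+\psi+2\delta(x^+)\delta(x^-)\psi .
\]
Its outgoing amplitude is the on-shell Fourier transform of this source. At negative frequency,
\[
a_{out}(y)=\frac1{2\pi i}\Big[\int_0^\infty\!dx^-e^{ip_-x^-}\D_-\psi(0,x^-)+\int_0^\infty\!dx^+e^{ip_+x^+}\D_+\psi(x^+,0)+\psi(0,0)\Big].
\]
The first two integrands contain the free waves with amplitudes $\cU\cV a$ and $\cV\cU a$. Integrating, we find $a_{out}=Sa$ with
\begin{equation}\label{Sy}
(Sa)(y)=\frac1{2\pi i}\int dy'\Big[\frac{(\cU\cV a)(y')}{e^{y-y'}-1-i0}+\frac{(\cV\cU a)(y')}{e^{y'-y}-1-i0}+\Phi\,a(y')\Big].
\end{equation}
Now use
\[
\frac1{e^y-1-i0}=i\pi\delta(y)+\frac12{\rm P}\coth\frac y2-\frac12,\qquad
{\rm P}\!\int dy\,e^{-i\nu y}\coth\frac y2=-2\pi i\,{\rm P}\coth\pi\nu .
\]
On the boost modes this gives
\begin{equation}\label{Snu}
S(\nu)={\rm P}\,\frac{e^{\pi\nu}V_\nu U-e^{-\pi\nu}UV_\nu}{2\sinh\pi\nu}-i\delta(\nu)\,C .
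\end{equation}

\section{One loop effective action: reduction to a transverse determinant}

\subsection{Integration over the fluctuations}

In the background Feynman gauge one root contributes $\det^2(D^2)/\det\mathcal D$ to $e^{i\Gamma_1}$, where
\[
\mathcal Dw_\nu=D^2w_\nu+2iF_{\mu\nu}w^\mu-j_\nu\equiv(\Box+\Sigma)w_\nu .
\]
Following \cite{Tree}, write the free Feynman propagator as $G_F=G_R+\Delta$. Here $G_R$ is retarded and $\Delta$ is supported on the negative frequency mass shell. Then
\begin{equation}\label{tree}
1+G_F\Sigma=(1+\Delta T)(1+G_R\Sigma),\qquad T=\Sigma\,(1+G_R\Sigma)^{-1}.
\end{equation}
The second factor has unit determinant. Indeed, $G_R$ and the induced vertices are all retarded, so a closed chain of them collapses to a point and vanishes in dimensional regularization. On the range of $\Delta$, the first factor maps incoming to outgoing negative frequency waves of the retarded problem. The same holds for the ghosts.

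Direct substitution gives the Ward identities
\[
\mathcal D(D_\nu\phi)=D_\nu D^2\phi,\qquad D\cdot(\mathcal Dw)=D^2(D\cdot w).
\]
They show that the scattering preserves the subspace of pure gauge waves and the larger subspace $\D\cdot w=0$. They also show that it acts on $\phi$ and on $\D\cdot w$ as it does on a ghost. The operator $1+\Delta T$ is therefore block triangular, and two of its blocks cancel the ghost determinants. The remaining block acts on $\psi$ and is (\ref{Sy}). Thus
\begin{equation}\label{TrS}
\Gamma_1=i\sum_{r>0}\Tr\ln S .
\end{equation}

\subsection{The action of a cluster}

The trace (\ref{TrS}) runs over on-shell gluons of all rapidities, and the cluster condition restricts it to $0<y<\eta$. This is the cutoff on $p_-$ used in \cite{BLPP}. As in that paper, the ordinary vacuum polarization, which is not enhanced by $\eta$, is left out.

Define the group commutator and two functions of $\nu$:
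\begin{equation}\label{H}
H_\nu=e^{i\Theta_\nu}=U^{-1}V_\nu^{-1}UV_\nu,\qquad n_B=\frac1{e^{2\pi\nu}-1},\qquad n_F=\frac1{e^{2\pi\nu}+1}.
\end{equation}
At $\nu\ne0$ we have $S=V_\nu U\,[1+n_B(1-H_\nu)]$. This does not tend to $1$ at large $|\nu|$, so its kernel is singular in $y$. Before cutting the $y$ axis we therefore divide $S$ on the left by $V_\nu UH_\nu^{n_F}$, which has unit determinant. To see this, let $\tr$ denote the trace over transverse positions and polarizations. The traces $\tr\ln U$ and $\tr\ln V_\nu$ are scaleless. Also
\begin{equation}\label{trTheta}
\tr\Theta_\nu=0,
\end{equation}
since by the Baker--Campbell--Hausdorff formula $\Theta_\nu$ is a sum of commutators. The division is part of our convention for the edges of the cluster. Any rapidity factorization needs such a convention beyond leading logarithms.

We arrive at the one loop effective action
\begin{equation}\label{main}
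\boxed{\;
\begin{aligned}
\Gamma_1&=i\sum_{r>0}\Tr_{\,0<y<\eta}\ln(1+M),\\
M(y-y')&={\rm P}\!\int\frac{d\nu}{2\pi}\,e^{i\nu(y-y')}\Big[e^{\frac i2\Theta_\nu\tanh\pi\nu}\,\frac{\sinh(\pi\nu-\frac i2\Theta_\nu)}{\sinh\pi\nu}-1\Big]+\frac{\hat C}{2\pi i},
\end{aligned}\;}
\end{equation}
with $\hat C=H_0^{-1/2}U^{-1}V_0^{-1}C$. It holds to all orders in $\alpha$ and $\beta$. The $\nu$ integrand decays exponentially, and $M$ vanishes when either field does.

\subsection{Closed rapidity interval}

The edges can be avoided by closing the interval, with the condition $a(y+\eta)=-a(y)$. Then $\nu$ takes the values $\nu_j=(2j+1)\pi/\eta$, $j\in\mathbb Z$, and the term with $\delta(\nu)$ drops out. We add $n_B\tr\ln H_\nu=0$ to $\tr\ln S$ and expand:
\begin{equation}\label{closed}
\Gamma_1^{c}=i\sum_{r>0}\sum_j\cL(\nu_j),\qquad
\cL(\nu)=-\sum_{k\ge2}\frac{(-n_B)^k+n_B}{k}\,\tr(1-H_\nu)^k .
\end{equation}
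Appendix B shows that $1-H_\nu$ is a Hilbert--Schmidt operator. Each coefficient $(-n_B)^k+n_B$ decays exponentially at both ends of the $\nu$ axis. So every term of (\ref{closed}) is finite in four dimensions, in the ultraviolet and in the infrared.

This form does not depend on the pole prescription. Consider another boost invariant prescription for which (\ref{cl}) is a solution, for example the logarithm of the whole Wilson line \cite{CH}. It adds to $j$ a part which is covariantly constant along the line. By boost invariance this part depends on the incoming wave only through $\int dy\,a(y)$, and it radiates an amplitude independent of $y$. It therefore changes only $C$ in (\ref{Snu}). The second factor in (\ref{tree}) may also change, but it contains no on-shell gluon and does not depend on $\eta$.

\section{RFT vertices for arbitrary numbers of reggeons}

\subsection{The general vertex}

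At a fixed order in the fields, $\cL(\nu)$ is analytic for $|\im\nu|<1/2$ except for a pole at $\nu=0$, see Appendix B. Integrate $\frac\eta2\tan\frac{\nu\eta}2\,\cL(\nu)$ along the lines $\im\nu=\pm c$, with $0<c<1/2$. This gives
\begin{equation}\label{Poisson}
\sum_j\cL(\nu_j)=\eta\,h+\mathop{\rm Res}_{\nu=0}\Big[\frac\eta2\tan\frac{\nu\eta}2\,\cL(\nu)\Big]+O(e^{-c\eta}),\qquad
h={\rm f.p.}\!\int\frac{d\nu}{2\pi}\,\cL(\nu).
\end{equation}
The finite part f.p.\ is the mean of the integrals along the two lines. The residue contains only $\eta^2,\eta^4,\dots$ and describes reggeon exchange between distant rapidities. The action per unit rapidity is thus $i\sum_{r>0}h$, and its Taylor coefficients are the local vertices.

In momentum space every term of $\tr(1-H_\nu)^k$ depends on $\nu$ through a pure power $e^{i\nu L}$. The only integral needed is
\begin{equation}\label{Tk}
T_k(L)={\rm f.p.}\!\int\frac{d\nu}{2\pi}\,e^{i\nu L}\big[(-n_B)^k+n_B\big]
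=\frac{\coth(L/2)}{4\pi i}\Big[\prod_{j=1}^{k-1}\Big(1-\frac{iL}{2\pi j}\Big)-1\Big].
\end{equation}
To derive it, move the lines to $\im\nu=\pm1/2$. There $-n_B$ becomes $n_F$, and the mean of the two exponentials gives $\cosh(L/2)$. The substitution $t=e^{2\pi\re\nu}$ leaves
\[
\frac1{4\pi^2}\int_0^\infty dt\,t^{i\ell-1}\big[(1+t)^{-k}-(1+t)^{-1}\big],\qquad \ell=\frac L{2\pi},
\]
which is a difference of two beta functions.

Write transverse vectors as complex numbers. A product of two reflections $I$ is a rotation, and (\ref{Vnu}), (\ref{closed}) and (\ref{Tk}) give
\begin{equation}\label{allv}
\begin{aligned}
h=-\sum_{k\ge2}\frac2k\int\prod_{l=0}^{4k-1}\frac{d^2p_l}{(2\pi)^2}
&\prod_{b=0}^{k-1}\widetilde V(q_{4b})\,\widetilde U(q_{4b+1})\,\widetilde{V^{-1}}(q_{4b+2})\,\widetilde{U^{-1}}(q_{4b+3})\\
\times&\sum_{B\subset\{0,\dots,k-1\}}(-1)^{|B|}\cos(2\arg\zeta_B)\;T_k\big(\ln|\zeta_B|^2\big).
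\end{aligned}
\end{equation}
A tilde denotes the Fourier transform, and
\[
q_l=p_{l+1}-p_l,\qquad p_{4k}=p_0,\qquad \zeta_B=\prod_{b\in B}\frac{p_{4b}\,p_{4b+2}}{p_{4b+1}\,p_{4b+3}} .
\]
The integral over $p_0$ is taken last. Since $1-H_\nu=O(\alpha\beta)$, the vertex with $l$ fields $A_+$ and $m$ fields $A_-$ involves only $k\le\min(l,m)$. Every vertex is thus one convergent transverse integral of elementary functions.

The change $r\to-r$ permutes the factors of $H_\nu$ cyclically. So $h$ does not depend on the choice of positive roots, and only even $l+m$ occur.

\subsection{Two and three fields $A_-$}

Put $\rho=\nabla^2\beta$. For a ring of $m$ points $z_j$, with $z_{m+1}=z_1$, define
\[
d\mu_m=\prod_{j=1}^m d^2z_j\,d^2x_j\,\rho(x_j)\,\frac{\sin\frac12[\alpha(z_j)-\alpha(z_{j+1})]}{(z_j-z_{j+1})^2},\qquad
\zeta=\prod_{j=1}^m\frac{z_j-x_j}{z_{j+1}-x_j},\qquad L=\ln|\zeta|^2 .
\]
The $x_j$ are integrated first. The terms of second and third order in $\beta$, exact in $\alpha$, are derived in Appendix C:
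\begin{align}
h^{(2)}&=\frac1{32\pi^6}\int d\mu_2\,\cos(2\arg\zeta)\,L\coth\frac L2,\label{h2}\\
h^{(3)}&=\frac i{384\pi^9}\int d\mu_3\,\cos(2\arg\zeta)\,L^2\coth\frac L2 .\label{h3}
\end{align}
Both depend on a single M\"obius invariant $\zeta$. The first is tested in Section 6.2. The second is of the order of the NNLO evolution.

\subsection{Strong fields and large rapidity}

The imaginary part of $\Gamma_1^c$ needs no expansion in the fields. For real $\nu$ the operators $U$ and $V_\nu$ are unitary, and (\ref{Snu}) gives
\[
S^\dagger S=1+\frac{K_\nu^\dagger K_\nu}{4\sinh^2\pi\nu},\qquad K_\nu=[U,V_\nu].
\]
Therefore, at any field strength,
\begin{equation}\label{Im}
\im\Gamma_1^c=\frac12\sum_{r>0}\sum_j\tr\ln\Big(1+\frac{K_{\nu_j}^\dagger K_{\nu_j}}{4\sinh^2\pi\nu_j}\Big)\ge0 .
\end{equation}
The probability that no gluon pair is produced is $\exp(-2\im\Gamma_1^c)$. In Appendix B we prove that, at fixed fields and $\eta\to\infty$,
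\begin{equation}\label{etaln}
\im\Gamma_1^c=\frac{\eta\ln\eta}{2\pi^3}\sum_{r>0}\int d^2x\,|\nabla\alpha|\,|\nabla\beta|+o(\eta\ln\eta).
\end{equation}
This sums the powers of $\eta$ in (\ref{Poisson}). Its coefficient is not analytic in the fields, so no finite set of vertices reproduces it.

\section{Comparison with the known kernels and the reggeon propagator}

We return to the cluster action (\ref{main}). The source term of (\ref{action}) is a product of matrix elements (\ref{lowest}) with a density of weights $\lambda(x)$, where $\rho=g^2\,r\cdot\lambda$. So $i\Gamma_1$ can be compared with the change in the logarithm of this product under the JIMWLK evolution.

\subsection{First order in $A_-$}

By (\ref{trTheta}) only $\hat C$ contributes at this order, and $\Gamma_1=(\eta/2\pi)\sum_{r>0}\tr(U^{-1}C)$. The kernel of $W_i$ is $W_i(x)=x_i/(2\pi x^2)$. With the kernel (\ref{Ck}) of $C$ we get
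\begin{equation}\label{LO}
i\Gamma_1=\eta\,\frac{\alpha_s}{\pi^2}\sum_{r>0}\int d^2x\,d^2z\,\frac{r\cdot\lambda(x)}{(x-z)^2}\Big(1-\frac{U(x)}{U(z)}\Big).
\end{equation}
This is the leading order JIMWLK result. Indeed, the evolution of one Wilson line is
\[
\frac{dO_x}{d\eta}=\frac{\alpha_s}{\pi^2}\int\frac{d^2z}{(x-z)^2}\big(O_{adj}^{ab}(z)\,T^aO_xT^b-T^aT^aO_x\big).
\]
Its matrix element in the state $|\lambda\rangle$ gives (\ref{LO}), because the root generators obey $\langle\lambda|E_{-r}E_r|\lambda\rangle=-r\cdot\lambda$.

Now expand (\ref{LO}) to first order in $\alpha$ and use
\[
\int d^2z\,W_i(z)W_i(z)\,(e^{iq\cdot z}-1)=-\frac12\int\frac{d^2p}{(2\pi)^2}\frac{q^2}{p^2(p+q)^2}.
\]
The $A_+A_-$ kernel $q^2$ of (\ref{G0}) becomes
\begin{equation}
q^2\big[1-\eta\,\omega(q^2)\big],\qquad \omega(q^2)=-\frac{\alpha_sN}{4\pi^2}\int d^2p\,\frac{q^2}{p^2(p+q)^2}.
\end{equation}
Its inverse, iterated over clusters, is the propagator $e^{\eta\omega}/q^2$ of \cite{BLPP}.

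\subsection{Second order in $A_-$}

Consider the terms of $i\Gamma_1$ which are linear in $\eta$ and quadratic in $\beta$. We select those which contain $\cos[\alpha(z_1)-\alpha(z_2)]$ with a real coefficient, where $z_{1,2}$ differ from the source points $x_{1,2}$. Appendix C gives for them
\begin{equation}\label{NLO}
-\eta\,\frac{\alpha_s^2}{16\pi^4}\sum_{r>0}\int_{x_1,x_2,z_1,z_2} r\cdot\lambda(x_1)\;r\cdot\lambda(x_2)\;2\cos[\alpha(z_1)-\alpha(z_2)]\;\mathcal K,
\end{equation}
\begin{equation}\label{calK}
\mathcal K=\frac1{z_{12}^4}\Big\{2\cos(2\arg\zeta)\,L\coth\frac L2+4\ln|t|^2\,\re\Big[\Big(s-\frac1{\bar s}\Big)\frac{\bar t}t\Big]\Big\}.
\end{equation}
Here $z_{12}=z_1-z_2$, $s=(z_1-x_1)/(z_2-x_1)$, $t=(z_1-x_2)/(z_2-x_2)$ and $\zeta=s/t$.

In the NLO Hamiltonian, Eq.~(9) of \cite{KLM}, this structure comes from the term
\[
K_{JSSJ}\,f^{abc}f^{def}J_L^a(x_1)\,O_{adj}^{be}(z_1)\,O_{adj}^{cf}(z_2)\,J_R^d(x_2).
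\]
At order $\lambda^2$ the terms with three generators $J$ do not contribute to it. Wherever they contain two Wilson lines, either one of these stands at a source point or the combination is odd in $z_1\leftrightarrow z_2$. Agreement therefore requires
\begin{equation}\label{match}
K_{JSSJ}=\frac{\alpha_s^2}{16\pi^4}\,\mathcal K,
\end{equation}
up to symmetrization in $x_1,x_2$ and terms independent of $x_1$ or $x_2$. Such terms drop out since $\int\rho=0$. Appendix C verifies (\ref{match}), including its normalization. This tests the $\nu$ dependence of (\ref{main}) together with the operator $C$. We have not compared the other structures at this order.

\section{Conclusion}

The main result is the one loop effective action (\ref{main}). The action of \cite{BLPP} rests on a perturbative classical solution, and the JIMWLK Hamiltonian is an expansion in one of the two fields. For Cartan valued fields, (\ref{main}) is free of both limitations. It gives all the local vertices (\ref{allv}) of this sector, which in the dilute counting extend over every order of the evolution. It also gives the growth (\ref{etaln}), which is seen only after resummation. The vertex (\ref{h3}) and its successors can serve as tests of future calculations beyond NLO.

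We have not solved the problem for noncommuting fields, where the classical solution itself is unknown in closed form. Colour structures which vanish on a Cartan subalgebra, such as the tree level BFKL vertex, are therefore not determined here. We also treated only gluodynamics and shocks of vanishing width. Beyond leading logarithms the cluster action depends on the edge convention of Section 4.2. Equations (\ref{allv})--(\ref{etaln}) refer to the closed interval, which has no edges.

\section*{Appendix A: Matching conditions at the collision point}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

We apply the method of \cite{KMW} to the fluctuation. Put $w=e^{i\theta(x^+)\alpha+i\theta(x^-)\beta}\hat w$. On $\hat w$ the covariant derivatives are
\[
D_\pm=\D_\pm,\qquad D_i=\D_i+i\theta(x^+)\D_i\alpha+i\theta(x^-)\D_i\beta .
\]
The transverse and the $+$ components of the equations of motion read
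\begin{align}
\D_+\hat f_{-i}+\D_-\hat f_{+i}-D_j\hat f_{ji}&=i\delta(x^+)\D_i\alpha\,\hat w_-+i\delta(x^-)\D_i\beta\,\hat w_+,\label{A1}\\
\D_+\hat f_{+-}&=D_i\hat f_{+i}-i\delta(x^+)\D_i\alpha\,\hat w_i-\hat\jmath_+ .\label{A2}
\end{align}
The $-$ component follows by symmetry. As in \cite{KMW}, $f_{+-}$ and $f_{ij}$ stay bounded at the shocks, and the matching conditions express the cancellation of the delta functions.

Choose the gauge $x^+\hat w_++x^-\hat w_-=0$. Then $\hat w_-$ vanishes on $x^+=0$ and $\hat w_+$ vanishes on $x^-=0$. It follows that $j=0$ on a plane where the gauge parameter vanishes, and by (\ref{A1}) that $\D_+\D_-\hat w_i$ contains no delta function. So the jump of $\hat w_i$ across either shock is constant along the whole shock. Consequently $\hat f_{-i}$ is continuous across $x^+=0$, and $\hat f_{+i}$ is continuous across $x^-=0$. Together with (\ref{fpsi}) this gives the first two statements of Section 3.3.

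The two jumps can be found before the collision. At $x^-<0$ we start from (\ref{lc}), where $\hat w_i$ is continuous. We pass to the present gauge with a parameter which vanishes on $x^+=0$, and this fixes the residual freedom. Thus $\hat w_i$ has no jump across $x^+=0$, $j_+=0$, and $\hat w=\psi_0$ just before the collision.

At $x^+<0$ we start from the gauge $w_+=0$, where $\hat w_i$ is again continuous and equals $I\psi$ in the past wedge. Now the gauge parameter is constant along $x^-=0$, with a value $\xi(x)$. At the collision point $\psi_0=I\psi_0+\nabla\xi$, so $\xi=2W_j\psi_{0j}$. The jump of $\hat w_i$ across $x^-=0$ is that of $D_i\xi$, namely $i\xi\D_i\beta$. At the tip of the forward cone, therefore,
\begin{equation}\label{A3}
w_i=UV(\psi_{0i}+i\xi\D_i\beta).
\end{equation}

Near the collision point in the wedge $x^->0>x^+$ we have $f_{+-}=\nabla\cdot(VI\psi_0)$. By (\ref{A2}), $\hat f_{+-}$ jumps by $-i\D_i\alpha\,\hat w_i$ across $x^+=0$. Hence at the tip
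\begin{equation}\label{A4}
f_{+-}=UV\big[-\nabla\cdot\psi_0+i\nabla\beta\cdot I\psi_0-i\nabla\alpha\cdot\psi_0+\xi\,\nabla\alpha\cdot\nabla\beta\big].
\end{equation}

Introduce
\[
\chi=2[W_j,U]\psi_{0j},\qquad X=U\psi_0-\nabla(U\xi)=IU\psi_0+\nabla\chi .
\]
By (\ref{A3}), $VX$ differs from $w$ by the gradient of $UV\xi$. By (\ref{A4}), $\nabla\cdot(VX)=f_{+-}+V\nabla^2\chi$. The vector $I\psi$ has curl $f_{ij}$ and divergence $f_{+-}$, so
\[
I\psi=VX-WV\nabla^2\chi=VIU\psi_0-[W,V]\nabla^2\chi .
\]
This says that $\Phi=V_0U+C_1$. The symmetry $x^+\leftrightarrow x^-$, $U\leftrightarrow V$, $\psi\leftrightarrow I\psi$ gives also $\Phi=UV_0+C_1^T$. The mean of the two forms is (\ref{C}).

\section*{Appendix B: Convergence and the limit of large rapidity}
\renewcommand{\theequation}{B.\arabic{equation}}
\setcounter{equation}{0}

\subsection*{Hilbert--Schmidt bound}

In two transverse dimensions, for each of the two helicities, $V_\nu=uVu^{-1}$ with $u(p)=|p|^{-2i\nu}e^{\pm2i\arg p}$. Let $|\im\nu|\le c<1/2$.

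The kernel of $V_\nu$ is $\widetilde V(q)\,u(p+q)/u(p)$. Put $p_<=\min(|p|,|p+q|)$. For $p_<>|q|$ the ratio has modulus at most $2$, and this region gives a bounded operator. For $p_<<|q|$ the modulus is at most $(2|q|/p_<)^{2c}$, and the kernel is square integrable. Hence $V_\nu^{\pm1}$ are bounded uniformly in the strip.

The kernel of $K_\nu$ between the momenta $p$ and $p+Q$ is
\[
\int\frac{d^2q}{(2\pi)^2}\,\widetilde U(q)\widetilde V(q')\Big[\frac{u(p+q')}{u(p)}-\frac{u(p+q+q')}{u(p+q)}\Big],\qquad q'=Q-q .
\]
The constant parts of $U$ and $V$ drop out, and the remaining transforms decrease rapidly. Put $\mu=|q|+|q'|$. The second derivatives of $\ln u$ are $O((1+|\nu|)/p^2)$, so for $|p|>2\mu$ the bracket is $O((1+|\nu|)\mu^2/p^2)$. For $|p|<2\mu$ it is square integrable, with norm $O(\mu)$. Minkowski's inequality then bounds the Hilbert--Schmidt norm:
\begin{equation}\label{HS}
\|K_\nu\|_2\le{\rm const}\,(1+|\nu|).
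\end{equation}
The kernel is analytic in $\nu$, so $K_\nu$ is analytic in this norm. The same is then true of $1-H_\nu=-U^{-1}V_\nu^{-1}K_\nu$. The argument applies equally to each Taylor coefficient in $\alpha$ and $\beta$.

\subsection*{Singular values of $K_0$}

We use the following theorem of Birman and Solomyak \cite{BS}. Let a classical pseudodifferential operator of order $-2$ on the plane have a compactly supported kernel and principal symbol $\sigma(x,p)$. Then its singular values $\sigma_l$ obey
\[
\lim_{l\to\infty}l\,\sigma_l=(2\pi)^{-2}\,{\rm vol}\{(x,p):|\sigma(x,p)|>1\}.
\]
The limit is unchanged by adding an operator of trace class.

Smoothing $u$ near $p=0$ changes $K_0$ by an operator of trace class. This holds because a product $f(x)g(p)$ of bounded functions of compact support is of trace class \cite{Simon}. Cutting off the kernel outside the supports of the fields then changes it by a smooth, rapidly decreasing kernel. So the theorem applies.

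With $\varphi=\arg p$, the symbol of $V_0$ is $V\pm2\,(\D\varphi/\D p_i)\,\D_iV+O(p^{-2})$. The commutator with $U$ has order $-2$, and
\[
|\sigma|=2\Big|\D_i\alpha\,\D_j\beta\,\frac{\D^2\varphi}{\D p_i\D p_j}\Big|=\frac{2|\nabla\alpha||\nabla\beta|}{p^2}\,\big|\sin(2\varphi-\varphi_0(x))\big| .
\]
Here $\varphi_0$ is the sum of the angles of the two gradients. The area in the $p$ plane where $|\sigma|>1$ is $4|\nabla\alpha||\nabla\beta|$. For the two helicities together,
\begin{equation}\label{Weyl}
\lim_{l\to\infty}l\,\sigma_l=\frac2{\pi^2}\int d^2x\,|\nabla\alpha||\nabla\beta| .
\end{equation}

\subsection*{Proof of Eq.~(\ref{etaln})}

Let $\mathcal F(Z)=\tr\ln(1+Z^\dagger Z)$. The function $\sqrt{\ln(1+\sigma^2)}$ has Lipschitz constant $1$. The sequences of singular values of two operators differ in $\ell^2$ by at most their Hilbert--Schmidt distance \cite{Mirsky}. Hence
\[
\big|\sqrt{\mathcal F(Z)}-\sqrt{\mathcal F(Z')}\big|\le\|Z-Z'\|_2 .
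\]
Take $Z=K_\nu/(2\sinh\pi\nu)$ and $Z'=K_0/(2\pi\nu)$. For $|\nu|\le1$ the distance $\|Z-Z'\|_2$ is bounded, by analyticity. Also $\mathcal F(Z')=O(1/|\nu|)$ by (\ref{Weyl}). So $\mathcal F(Z)-\mathcal F(Z')=O(|\nu|^{-1/2})$, and the sum of these differences over $|\nu_j|\le1$ is $O(\eta)$. The terms with $|\nu_j|>1$ sum to $O(\eta)$ for both $Z$ and $Z'$, by (\ref{HS}).

We may therefore replace $Z$ by $Z'$ in (\ref{Im}). The product formula for $\cosh$ gives, for one root,
\[
\frac12\sum_{j,l}\ln\Big(1+\frac{\sigma_l^2}{4\pi^2\nu_j^2}\Big)=\sum_l\ln\cosh\frac{\eta\sigma_l}{4\pi}=\frac\eta{4\pi}\sum_{l\le\eta}\sigma_l+O(\eta).
\]
In the last step we used $\ln\cosh x=x+O(1)$ for $l\le\eta$ and $\ln\cosh x\le x^2/2$ for $l>\eta$. Inserting (\ref{Weyl}) proves (\ref{etaln}).

\section*{Appendix C: Calculation of the kernels in coordinate space}
\renewcommand{\theequation}{C.\arabic{equation}}
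\setcounter{equation}{0}

\subsection*{The operators $\Theta_\nu$ and $C$ at first order in $\beta$}

Let $\kappa=|x|^{-2i\nu}I(x)$, where $I(x)_{ij}=\delta_{ij}-2x_ix_j/x^2$. For each helicity, $\kappa R_\nu^{-1}$ commutes with dilatations and rotations. So does $\ln x^2+\ln p^2$, as used in \cite{Lip93}. All such operators are diagonal in the same Mellin--Fourier basis and commute with one another. Hence
\[
R_\nu^{-1}\ln x^2\,R_\nu=\ln x^2+\kappa^{-1}\ln p^2\,\kappa-\ln p^2 .
\]
Off the diagonal the kernel of $\ln p^2$ is $-1/(\pi z_{12}^2)$. We also have $\beta(z)=\int d^2x\,\rho(x)\ln(z-x)^2/4\pi$ with $\int\rho=0$. At first order $\Theta_\nu=\beta_\nu-U^{-1}\beta_\nu U$, where $\beta_\nu=R_\nu^{-1}\beta R_\nu$. With $U_j=U(z_j)$ this gives
\begin{equation}\label{Thk}
\Theta_\nu(z_1,z_2)=-\frac{1-U_2/U_1}{4\pi^2z_{12}^2}\int d^2x\,\rho(x)\,|s|^{2i\nu}\,I(z_1-x)I(z_2-x),\qquad s=\frac{z_1-x}{z_2-x}.
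\end{equation}
The product of the two reflections is the rotation by $2\arg s$. So at lowest order
\[
\tr\Theta_\nu^m=\Big(\frac{-i}{2\pi^2}\Big)^m\int d\mu_m\,2\cos(2\arg\zeta)\,e^{i\nu L}.
\]
In (\ref{closed}) the coefficients of $\tr\Theta^2$ and $\tr\Theta^3$ integrate to
\[
\frac{T_2}2=-\frac{L\coth(L/2)}{16\pi^2},\qquad i\Big(\frac{T_2}2-\frac{T_3}3\Big)=\frac{L^2\coth(L/2)}{96\pi^3}.
\]
The second order part of $\Theta_\nu$ is proportional to $[U^{-1}\beta_\nu U,\beta_\nu]$. It does not contribute to $\tr\Theta^2$ at third order, by cyclicity. This proves (\ref{h2}) and (\ref{h3}).

For $C$ we use the identity
\[
I[W,\beta]\nabla^2\chi=\chi\nabla\beta-W(\rho\chi),
\]
whose two sides have the same curl and divergence. With $X_j=z_j-x$, Eq.~(\ref{C}) becomes
\begin{equation}\label{Ck}
\begin{aligned}
C_{ij}(z_1,z_2)=-i\int d^2x\,\rho(x)\Big\{&(U_2-U_1)\big[W_i(X_1)W_j(z_{12})+W_i(z_{12})W_j(X_2)\big]\\
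&+\big(U_1+U_2-2U(x)\big)W_i(X_1)W_j(X_2)\Big\}.
\end{aligned}
\end{equation}
At $z_1=z_2$ the first line is scaleless, and the second gives (\ref{LO}).

\subsection*{The term linear in $\eta$ at second order}

At first order in $\beta$ the Fourier transform of $M$ is $-i\,{\rm P}\,\Theta_\nu/\sinh2\pi\nu-i\delta(\nu)\hat C$. At second order we need
\[
\eta\,\tr M(0)-\frac12\int_{-\eta}^{\eta}dy\,(\eta-|y|)\,\tr M(y)M(-y).
\]
At fixed transverse momenta $M(y)$ tends exponentially to constants as $y\to\pm\infty$. These constants give the $\eta^2$ term. By Parseval's formula the coefficient of $\eta$ is
\begin{equation}\label{lin}
h^{(2)}+\frac1{2\pi i}\tr\hat C^{(2)}+\frac1{4\pi^2}\tr\big(U^{-1}C\,\D_\nu\Theta_\nu\big)\Big|_{\nu=0}.
\end{equation}
The last term is the product of the $\delta(\nu)$ part of $M$ with its regular part at $\nu=0$.

The second order part $\hat C^{(2)}$ is built from $U^{\pm1}$ with real kernels, so it enters with an imaginary coefficient. The second line of (\ref{Ck}) gives terms which are odd in $\alpha$ or contain $U(x)$. Neither belongs to the structure selected in Section 6.2. In complex notation the first line of (\ref{Ck}) contributes to (\ref{lin})
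\[
-\frac1{64\pi^6}\int\rho(x_1)\rho(x_2)\,\frac{|U_1-U_2|^2}{z_{12}^4}\,\ln|t|^2\,\re\Big[\Big(s-\frac1{\bar s}\Big)\frac{\bar t}t\Big].
\]
Adding (\ref{h2}) we get $-(256\pi^6)^{-1}\int\rho(x_1)\rho(x_2)\,|U_1-U_2|^2\,\mathcal K$. Since $i\Gamma_1=-\sum_{r>0}\Tr\ln(1+M)$, this gives (\ref{NLO}).

\subsection*{Verification of Eq.~(\ref{match})}

Put $e=|1-\zeta|^2$ and $\tau=(z_1-w)/(z_2-w)$. In our variables Eqs.~(11), (12) and (15) of \cite{KLM} read
\begin{align*}
K_{JSSJ}&=\frac{\alpha_s^2}{16\pi^4z_{12}^4}\Big\{-4+L\Big[\frac{2(|\zeta|^2+1-4e)+e^2(1+|\zeta|^{-2})}{|\zeta|^2-1}+e\,(|\zeta|^{-2}-1)\Big]\Big\}+\tilde K,\\
\tilde K&=\frac i2\big[k(x_1;x_1,x_2)-k(x_2;x_1,x_2)-k(x_1;x_2,x_1)+k(x_2;x_2,x_1)\big],\\
k(w;x_1,x_2)&=-\frac{i\alpha_s^2}{4\pi^4z_{12}^4}\,\ln|\tau|^2\,\re\Big[\Big(1-\frac1{\bar s}\Big)(t-1)\frac{\bar\tau}\tau\Big].
\end{align*}
For the last line we used that the tensor in their Eq.~(15) equals $I(z_1-w)I(z_2-w)/(2z_{12}^2)$.

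Substituting $e=1+|\zeta|^2-2\re\zeta$, the square bracket in the first line becomes
\[
2\cos(2\arg\zeta)\coth\frac L2-2\re\Big(\zeta-\frac1\zeta\Big).
\]
Let $\simeq$ denote equality in the sense stated after (\ref{match}). The exchange $x_1\leftrightarrow x_2$ is $s\leftrightarrow t$, so
\[
-2L\,\re\Big(\zeta-\frac1\zeta\Big)\simeq4\ln|t|^2\,\re\Big(\zeta-\frac1\zeta\Big).
\]
Similarly,
\[
\tilde K\simeq i\big[k(x_2;x_2,x_1)-k(x_2;x_1,x_2)\big]\simeq\frac{\alpha_s^2}{16\pi^4z_{12}^4}\,4\ln|t|^2\,\re\Big[\Big(s-\frac1{\bar s}\Big)\frac{\bar t}t-\zeta+\frac1\zeta\Big].
\]
The terms with $\zeta-1/\zeta$ cancel in the sum, and the constant $-4$ drops out. What remains is (\ref{calK}).

\end{document}
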